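\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{qn}{Question}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{examp}{Example}[section]
\newcommand{\zero}{\hat{0}}
\newcommand{\one}{\hat{1}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}
\title{Which posets of multiset partitions are spherical?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper determines, for all but finitely many $\lambda$, whether the poset
$\Pi_n/S_\lambda$ of partitions of a multiset is homotopy equivalent to a
wedge of spheres of top dimension. For $n\ge 84$ this happens if and only if
$\lambda$ has a part equal to $1$ or $\lambda_1\ge n-3$. The same criterion
holds with no bound on $n$ when $\lambda_4\ge3$, $\lambda_3\ge 6$ or
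$\lambda_1\ge14$. Babson and Hersh had treated the hook shapes and asked about
general $\lambda$. Our main tool is a condition under which a disconnected
interval produces homology below top dimension in the whole poset.
\end{abstract}
\maketitle

\section{Introduction}

We first recall the posets to be studied. Let
$\lambda=(\lambda_1\ge\dots\ge\lambda_\ell)$ be a partition of $n\ge3$, and put
$\lambda_i=0$ for $i>\ell$. Writing multisets as monomials, an element of
$P_\lambda=\Pi_n/S_\lambda$ is an unordered factorization of
$a_1^{\lambda_1}\cdots a_\ell^{\lambda_\ell}$ into nonconstant monomials,
called {\bf blocks}. A block of degree one is a {\bf singleton}. A
{\bf grouping} $y\to z$ is a map from the blocks of $y$ to the blocks of $z$,
both listed with repetition, under which each block of $z$ is the product of
its preimages. We have $y\le z$ when a grouping exists. The poset is graded,
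and an element with $p$ blocks has rank $n-p$. In contrast with set
partitions, a relation $y\le z$ may have essentially different groupings.

Topological statements about a poset refer to its order complex. We write
$\Delta(P_\lambda)$ for the order complex of the open interval
$(\zero,\one)$, which has dimension $n-3$. See [Bj2] for the standard facts
of poset topology.

\begin{defn}
The shape $\lambda$ is {\bf spherical} if $\Delta(P_\lambda)$ is homotopy
equivalent to a possibly empty wedge of $(n-3)$-spheres, or equivalently is
$(n-4)$-connected. Nonzero reduced homology in a dimension less than $n-3$ is
called {\bf lower homology}.
\end{defn}

The partition lattice $P_{(1^n)}$ is shellable [Bj1]. Ziegler [Zi] found
disconnected intervals in $P_{(n)}$, so shellability is not available in
general. Using lexicographic discrete Morse functions, Babson and Hersh
[BH, Theorem 5.1] showed that the hook shapes $(m,1^k)$ are nevertheless
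spherical, and they asked whether every shape is. On the enumerative side,
Hersh and Kleinberg [HK] studied a multiplicative deformation of the M\"obius
function of $P_\lambda$. Mirzavaziri and Yaqubi [MY] recently computed the
M\"obius function itself when $\lambda$ has a part $1$. Arone and Brantner
[AB] computed the homology of the orbit space $\Delta(\Pi_n)/S_\lambda$. That
space differs from $\Delta(P_\lambda)$, because it distinguishes inequivalent
groupings.

We show that, outside an explicit finite set of shapes having $n\le83$,
\[
\lambda\text{ is spherical}\iff
\lambda\text{ has a part equal to }1\ \text{ or }\ \lambda_1\ge n-3 .
\]
Thus the theorem on hook shapes extends to a much larger class, and at most
finitely many further shapes could be added to that class.

Section 2 gives a way of deducing lower homology from a disconnected
interval. Section 3 shows that the resulting classes survive when parts equal
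to $2$ are added. Section 4 proves that the shapes on the right above are
spherical, and Section 5 completes the classification. The proofs do not
depend on the results of [BH].

\section{Lower homology from disconnected intervals}

A {\bf labelled forest} is a forest on $n$ vertices, $\lambda_i$ of which are
labelled $a_i$. The {\bf color} of an edge is the product of the labels of its
ends. A set $U$ of edges determines an element $f(U)\in P_\lambda$, whose
blocks are the products of the labels in the components of $U$, isolated
vertices included. The map $f$ preserves order and rank. A {\bf lift} of a
chain of $P_\lambda$ is a chain of edge sets mapping to it. Trees are a
familiar source of top-dimensional cycles in $\Pi_n$ (see [Wa]); here they
will supply cycles of smaller dimension.

\begin{examp}
For $\lambda=(3,2,2,2)$, let $W=ax|ay|az|x|y|z$ and $\pi=axy|ayz|azx$. There
are two groupings $W\to\pi$, and the interval $(W,\pi)$ is a disjoint union of
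two hexagons.
\end{examp}

A disconnected interval need not affect the whole poset. Roughly speaking, we
require that its components become joined, in a coherent way, as soon as $W$
is lowered or $\pi$ is raised.

\begin{defn}
A {\bf certificate} consists of elements $\zero<W<\pi<\one$ whose ranks differ
by $r\ge3$, a labelled tree with edge set $E=E_0\uplus C$ such that
$f(E_0)=\pi$, two edges $e_+,e_-\in E_0$, and the following data.
\begin{enumerate}
\item[(C1)] A sign for each element of $(W,\pi)$, equal on comparable
elements, such that $f(E_0-e_\pm)$ lies in $(W,\pi)$ and has sign $\pm$.
\item[(C2)] A nonzero top-dimensional integral cycle $\zeta$ of $(\zero,W)$.
Let $L$ consist of $\zero$, $W$ and the elements appearing in $\zeta$.
\item[(C3)] For $y\in L$ and $S\subseteq C$, a simplicial complex $N(y,S)$ of
subsets of $E_0$, with $e_+,e_-$ among its vertices. Each face $D$ satisfies
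$y\le f((E_0-D)\cup S)$. We require $N(y,S)\subseteq N(y',S')$ for $y'\le y$
and $S\subseteq S'$, and that $N(y,S)$ be contractible unless
$(y,S)=(W,\emptyset)$.
\end{enumerate}
Put $N(y)=\{D\subseteq E: D\cap E_0\in N(y,C-D)\}$. This is a simplicial
complex whose faces satisfy $y\le f(E-D)$. Call $U\in f^{-1}(\pi)$
{\bf active} if both signs occur among the elements $f(U-e)$ with $e\in U$ and
$(E-U)\cup\{e\}\in N(W)$. The last piece of data is:
\begin{enumerate}
\item[(C4)] A saturated chain $c'$ from $\pi$ to $\one$ having exactly one
lift that starts at an active set, this set being $E_0$.
\end{enumerate}
\end{defn}

\begin{thm}\label{cert}
If $\lambda$ has a certificate, then
$\tilde H_{n-1-r}(\Delta(P_\lambda);\mathbb Q)\ne0$.
\end{thm}

\begin{proof}
Let $k$ be the rank of $W$, so that $|E|=n-1=k+r+|C|$. We construct a cycle
$Z$ and a cocycle $\Phi$ of dimension $k+|C|$ with $\Phi(Z)\neq0$.

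Filter the augmented chain complex of $N(y)$ by $|D\cap C|$. The graded pieces
are sums of shifted copies of the augmented chain complexes of the $N(y,S)$.
Hence $N(y)$ is acyclic for $y<W$, and so is the subcomplex of $N(W)$ formed
by the faces not containing $C$. The boundary of $(e_+-e_-)*C$ lies in this
subcomplex. Therefore $N(W)$ has a $|C|$-cycle $\gamma(W)$ whose terms
containing $C$ are exactly $(e_+-e_-)*C$.

By induction on $i$, for each chain $y_0<\dots<y_i=W$ in $L$ choose a chain
$\gamma(y_0,\dots,y_i)$ of dimension $i+|C|$ in $N(y_0)$ with
\[
\partial\gamma(y_0,\dots,y_i)=\sum_{h=0}^{i-1}(-1)^h
\gamma(y_0,\dots,\widehat{y_h},\dots,y_i).
\]
This is possible because, for $i\ge1$, the right side is a cycle in the
acyclic complex $N(y_0)$. Let $\beta$ be barycentric subdivision followed by
$D\mapsto f(E-D)$. It is a chain map from the complex of proper subsets of $E$
to $\Delta(P_\lambda)$. For a saturated chain $c=(\zero=y_0<\dots<y_k=W)$ with
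coefficient $\zeta_c\ne0$ in $\zeta$, put
\[
Z(c)=\sum_{i=0}^k(-1)^i\,[y_1,\dots,y_i]*\beta\gamma(y_i,\dots,y_k),
\qquad Z=\sum_c\zeta_cZ(c).
\]
The simplices in the $i$-th term are chains of $P_\lambda$ with ranks
\begin{equation}\label{ranks}
1,\dots,i,\quad i+r-1,\dots,n-2 .
\end{equation}
In $\partial Z(c)$, deleting $y_i$ from the first factor of the $i$-th term
cancels deleting $y_{i-1}$ from the second factor of the $(i-1)$-st term. What
remains is a sum over $0<h<k$ of expressions depending only on $c-y_h$. These
cancel in $\partial Z$ because $\zeta$ is a cycle. So $Z$ is a cycle.

Fix $c$ with $\zeta_c\neq0$. Let $\Phi$ be $1$ on the simplices
$(c-\zero)\cup\{z\}\cup(c'-\one)$ with $z\in(W,\pi)$ positive, and $0$
elsewhere. Since $c$ and $c'$ are saturated, (C1) makes $\Phi$ a cocycle. For
$i<k$ the rank $i+1$ is missing from \eqref{ranks}, so only the term $i=k$ of
$Z(c)$ contributes to $\Phi(Z)$. It contributes once for each lift of $c'$.

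Consider a lift starting at $U$, and let $b_e$ be the coefficient of $e*(E-U)$
in $\gamma(W)$. Its contribution is $\pm\zeta_c\sum b_e$, summed over those
$e$ for which $f(U-e)$ is positive. The sum of all the $b_e$ is $0$ because
$\gamma(W)$ is a cycle, so the contribution vanishes unless $U$ is active.
Now (C4) and the choice of $\gamma(W)$ give $\Phi(Z)=\pm\zeta_c$.
\end{proof}

We record two facts that help in verifying the definition. Call the blocks of
$W$ {\bf pieces}. A {\bf partial product} for a grouping $W\to\pi$ is a
product of at least two, but not all, of the pieces sent to one block.

\begin{prop}\label{two}
Suppose that the nonsingleton blocks of $\pi$ are distinct and are not pieces,
and that up to permuting equal blocks there are exactly two groupings
$W\to\pi$. Suppose also that
\begin{enumerate}
\item[(i)] no nonempty proper subset of the nonsingleton blocks of $\pi$
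receives the same multiset of pieces under both groupings;
\item[(ii)] no partial product for one grouping is a piece, a block of $\pi$,
or a partial product for the other.
\end{enumerate}
Then exactly one of the groupings factors through any given $z\in(W,\pi)$.
This defines a sign which is equal on comparable elements.
\end{prop}

\begin{proof}
Some grouping factors through any given chain. If both factor through $z$,
then by (ii) the element $z$ consists of a set of nonsingleton blocks of $\pi$
together with the pieces not sent to that set. This contradicts (i).
\end{proof}

A {\bf copy} of a labelled forest is the image of a label-preserving
embedding, isolated vertices being ignored.

\begin{prop}\label{rainbow}
Let $H$ be a labelled forest with partition $W$ whose edges have distinct
colors. Assume that the map $f_H$ from its edge sets to $P_\lambda$ is an
order embedding, and that $E_0-e_+$ and $E_0-e_-$ contain copies of $H$.
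Suppose that each $s\in C$ {\bf replaces} some $e\in E_0$, meaning that
exchanging $e$ for $s$ in any copy of $H$ using $e$ gives a copy of $H$. Then
(C2) and (C3) can be satisfied so that the faces of $N(W)$ are the sets whose
complements contain a copy of $H$.
\end{prop}

\begin{proof}
Let $\zeta$ be the image under $f_H$ of the fundamental cycle of the Boolean
lattice. Let $N(f_H(Y),S)$ consist of the $D\subseteq E_0$ such that
$(E_0-D)\cup S$ contains a copy of $Y$. If $Y$ omits an edge of $H$, any edge
of $E_0$ with that color is a cone point. If $Y$ is all of $H$ and $s\in S$,
the edge replaced by $s$ is a cone point.
\end{proof}

When both propositions apply, an active set contains copies of $H$ inducing
each of the two groupings.

\section{Adding parts equal to two}

Suppose the letter $x_0$ has multiplicity two in $\lambda$. Form $\lambda^+$
by adjoining letters $x_1,\dots,x_m$ of multiplicity two, where $m\ge1$. For
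$A\subseteq[m]$ and $y\in P_\lambda$, define $\iota(A,y)\in P_{\lambda^+}$ by
substituting $x_0\prod_{i\in A}x_i$ for $x_0$ and leaving the other new
letters as singletons. This map is injective and order-preserving. Given a
cycle $Z$ of $\Delta(P_\lambda)$, regard its simplices as chains from $\zero$
to $\one$, take the shuffle product with the fundamental cycle of $2^{[m]}$,
and apply $\iota$. The result is a cycle $Z^+$ of $\Delta(P_{\lambda^+})$ of
dimension $\dim Z+m$.

For $u\in P_{\lambda^+}$, let $g(u)$ be the set of $i\in[m]$ such that $x_i$
shares a block with some $x_h$, $h<i$. The map $g$ is order-preserving. Let
$\phi$ be the cochain equal to $1$ on the chains $u_1<\dots<u_m$ with
$g(u_i)=[i]$ for all $i$, and $0$ elsewhere. On any subposet where $g$ is
never empty, $\phi$ is a cocycle, being pulled back from a top-dimensional
cochain of $2^{[m]}-\{\emptyset\}$. Finally, let $\Gamma(u)$ be the graph with
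edges $x_0,\dots,x_m$, in which $x_i$ joins the blocks containing its two
copies. It is connected when $g(u)=[m]$.

Call $x_0$ {\bf mobile} for a certificate if the following holds. It lies in
unequal pieces $w,w'$ and in unequal blocks $v,v'$ of $\pi$, and a grouping
$W\to\pi$ factoring through $z\in(W,\pi)$ sends $w$ to $v$ if $z$ is positive
and to $v'$ if $z$ is negative.

\begin{prop}\label{twos}
If $\lambda$ has a certificate with a mobile letter, then $\lambda^+$ has
rational lower homology.
\end{prop}

\begin{proof}
Put $W_0=\iota(\emptyset,W)$, $W^+=\iota([m],W)$ and $\pi^+=\iota([m],\pi)$.
Write $\bar z$ for $z$ with the new letters erased. Consider pairs
$u<z<\pi^+$ with
\[
W_0\le u\le W^+,\qquad g(u)=[m],\qquad z\not\le W^+ .
\]
Groupings $u\to z\to\pi^+$ induce groupings $W\to\bar z\to\pi$. We claim that
whether $w$ is sent to $v$ or to $v'$ depends only on $(u,z)$. Suppose both
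occur. By mobility, $\bar z=\pi$ or $\bar z=W$. Note that a grouping to
$\pi^+$ properly $2$-colors the connected graph $\Gamma(u)$ or $\Gamma(z)$.

Suppose $\bar z=\pi$. The two composites color $\Gamma(u)$ oppositely. We show
by induction on $i$ that both blocks of $z$ containing $x_0$ contain $x_i$.
Some block of $u$ contains $x_i$ and an earlier $x_h$. Each of the two
groupings $u\to z$ sends it to one of these two blocks, and they send it to
different ones. Thus $z=\pi^+$, a contradiction.

Suppose $\bar z=W$. Since $z\not\le W^+$, some vertex of $\Gamma(z)$ becomes a
piece $p\ne w,w'$ when the new letters are erased. Say it lies on the same
side of the bipartition as $w$. Then every grouping $z\to\pi^+$ puts $p$ with
$w$. So both induced groupings $W\to\pi$ factor through the element obtained
from $W$ by merging $p$ and $w$. This contradicts mobility and proves the
claim.

Let $\epsilon(u,z)=1$ for the pairs above in which $w$ goes to $v$, and let
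$\epsilon=0$ on all other pairs. Define a cochain on $(W_0,\pi^+)$ by
\[
\psi(u_1,\dots,u_{m+1})=\phi(u_1,\dots,u_m)\,\epsilon(u_m,u_{m+1}).
\]
Since groupings compose, any two pairs of the above kind lying in one chain
have the same value of $\epsilon$. Now evaluate $\delta\psi$ on
$u_1<\dots<u_{m+2}$. If $u_{m+1}\not\le W^+$, only the last two faces can
contribute, and they cancel. Otherwise we get
$\epsilon(u_{m+1},u_{m+2})\,\delta\phi(u_1,\dots,u_{m+1})$, which is $0$
because $g$ is never empty on $(W_0,W^+]$. So $\psi$ is a cocycle.

Take $Z,\Phi,c,c'$ from the proof of Theorem \ref{cert}. Adjoining the
saturated chains $\iota(\emptyset,c)$ and $\iota([m],c')$ turns $\psi$ into a
cocycle of $\Delta(P_{\lambda^+})$. A simplex of $Z^+$ in its support must
follow $c$ to $W$, then insert $1,\dots,m$ in this order, and then pass
through a positive element and $c'$. Hence its value on $Z^+$ is
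$\pm\Phi(Z)\ne0$. The dimension $n-1-r+m$ is less than $n+2m-3$.
\end{proof}

A variant handles shapes with all parts equal to two. It was suggested by the
summands with a diagonal $S_2$-action in the decomposition of [AB].

\begin{prop}\label{alltwos}
For $k\ge4$ we have $\tilde H_k(\Delta(P_{(2^k)});\mathbb F_2)\ne0$, and this
is lower homology.
\end{prop}

\begin{proof}
Let $m=k-3$. Consider the path labelled $x_{m+2}x_{m+1}x_0x_0x_{m+1}x_{m+2}$,
with edges named $2,1,0,1',2'$ in order. Reflection of the path commutes with
$f$, and it fixes no simplex of dimension two or three in the proper part of
the Boolean lattice of edge sets. Choosing one maximal chain from each orbit
and applying $f$ therefore gives a mod $2$ cycle $Z$ of
$\Delta(P_{(2,2,2)})$. The cycle $Z^+$ has dimension $k<2k-3$.

Now define $g,\phi,\Gamma$ using all the letters $x_0,\dots,x_{m+2}$. Let
$\pi^+$ be the coatom with two equal blocks, so that $g$ is never empty on
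$(\zero,\pi^+)$. Suppose $u\le z<\pi^+$ with $\Gamma(u)$ connected. A proper
$2$-coloring of $\Gamma(z)$ pulls back to the same coloring of $\Gamma(u)$
under every grouping. Otherwise each block of $u$ would be sent to two
different blocks of $z$, making all edges of $\Gamma(z)$ parallel and
$z=\pi^+$.

Choose a proper $2$-coloring for each such $u$. Let $\epsilon(u,z)$ be $0$ or
$1$ according to whether the choices for $u$ and $z$ correspond or not. Then
$\epsilon$ is a cocycle on the filter where $\Gamma$ is connected, so
$\phi\cup\epsilon$ is a cocycle on $(\zero,\pi^+)$. Adjoining $\pi^+$ gives a
cocycle of $\Delta(P_{(2^k)})$.

A simplex of $Z^+$ in its support begins by inserting $1,\dots,m$. Up to
reflection, it continues with the edge set $\{1\}$ and then with one of the
four inclusions in
\[
\{1,1',2\}\supset\{1,2\}\subset\{1,2,2'\}\supset\{1,2'\}\subset\{1,1',2'\}.
\]
The colorings by the two halves of the path correspond along these inclusions.
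The first and last sets give the same partition with opposite colorings. So
the four values of $\epsilon$ add up to $1$.
\end{proof}

\section{Spherical shapes}

Write $\gen{z_1,z_2,\dots}$ for the filter of elements other than $\one$ lying
weakly above some $z_i$. The order complex of a union of filters is the union
of their order complexes. We repeatedly use the fact that if $X'$ is
contractible and $X\cap X'$ is $(d-2)$-connected, then the pair $(X\cup X',X)$
is $(d-1)$-connected.

Suppose first that a letter $x$ has multiplicity one, and let $w$ be the block
containing it in some $y<\one$. For $z\ge y$, obtain $\rho(z)$ by splitting
$w$ off from the block of $z$ containing $x$. The map $\rho$ is
order-preserving and idempotent on $[y,\one]$. The inequalities
$z\ge\rho(z)\le\rho(\one)$ show that
\begin{equation}\label{split}
\text{a nonempty filter of $(y,\one)$ preserved by $\rho$ is contractible.}
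\end{equation}
This leads to a topological form of the formula of [MY], by an argument
modelled on homotopy complementation [BWk].

\begin{prop}\label{pointed}
Let the blocks of $y$ other than $w$ have multiplicities $m_1,m_2,\dots$, with
sum $m$. Then $(y,\one)$ is homotopy equivalent to a wedge of
$m!/\prod m_i!$ spheres of dimension $m-2$. In particular, every shape with a
part $1$ is spherical.
\end{prop}

\begin{proof}
The case $m=1$ is trivial. For $m\ge2$, the filter $\{z:\rho(z)\ne y\}$ of
$(y,\one)$ is contractible by \eqref{split}. Its complement consists of the
atoms $z_i$ that merge $w$ with a block of the $i$-th kind. So $(y,\one)$ is
homotopy equivalent to the wedge of the suspensions of the intervals
$(z_i,\one)$. Now use induction and the recurrence for multinomial
coefficients.
\end{proof}

The next proof adds principal filters one at a time, as in a recursive atom
ordering [BWc], although one step needs a different argument.

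\begin{thm}\label{three}
The shapes $(m)$, $(m,2)$ and $(m,3)$ are spherical.
\end{thm}

\begin{proof}
The poset $P_{(m)}$ has a single atom, so consider $a^mb^q$ with $q=2$ or $3$.
Call $y$ {\bf basic} if it consists of $q$ blocks $ba^t$ and some number $s$
of singletons $a$. The exponents $t\ge0$ are its {\bf heights}. The interval
$(y,\one)$ has dimension $d=s+q-3$. There are three kinds of element covering
$y$: the element $y^*$ joining two singletons $a$, the elements $y^t$ raising
a height $t$ by one, and the {\bf mergers}, which join two blocks containing
$b$. Let $M$ be the filter generated by $y^*$, if it exists, and the mergers.

Every element of $[y,\one)-M$ is basic. For basic $z\ge y$, the number of
blocks whose height passes from at most $t$ to more than $t$ does not depend
on the grouping. Let the {\bf support} of $z$ be the set of $t$ for which this
number is positive. Call a set {\bf sparse} if it has no two consecutive
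elements. Then $z\notin M$ exactly when its support is sparse. Indeed,
$z\geq y^*$ means that some grouping raises a height by at least two, and
moves $t\to t+1$ and $t+1\to t+2$ may be traded for one move $t\to t+2$.

For sparse $A$, let $F_A(y)$ be the filter obtained from $[y,\one)$ by
removing the basic elements with support in $A$. It is generated by $M$ and
the $y^t$ with $t\notin A$. We prove by induction on $s$ that $F_A(y)$ is
$(d-1)$-connected. The theorem is the case $y=\zero$, $A=\emptyset$.

If $s\le1$, the only case needing comment is $q=3$, $s=1$. There every coatom
lies above a merger, and all mergers lie below the coatom with a singleton
$a$. So $F_A(y)$ is connected. From now on let $s\ge2$.

List the distinct heights of $y$ outside $A$ as $t_1,t_2,\dots$. If $y$ has
two consecutive heights, take $t_1$ from such a pair. Add the cones
$\gen{y^{t_i}}$ to $M$ in order. The $i$-th cone meets what came before in
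$F_{A'}(y^{t_i})$, where $A'$ is the set of heights of $y$ other than
$t_1,\dots,t_{i-1}$ and $t_i\pm1$. The set $A'$ is sparse, by the choice of
$t_1$ and because there are at most three heights. By induction, the pair
$(F_A(y),M)$ is $(d-1)$-connected. For $q=2$, the filter $M$ consists of two
cones meeting in a cone, and we are done.

Let $q=3$, and let $y_t$ be the merger leaving a block $ba^t$ untouched. The
interval $[y_t,\one]$ is isomorphic to $P_{(s,1,1)}$ and has four atoms:
\begin{itemize}
\item $\alpha$, which joins two singletons $a$;
\item $\beta$, which adds an $a$ to the block containing $b^2$;
\item $\sigma$, which adds an $a$ to $ba^t$;
\item $\mu$, which joins the two blocks containing $b$.
\end{itemize}
Writing successive moves as products, its elements not above $\alpha$ are
$y_t,\beta,\sigma,\mu,\beta\sigma$ and $\mu\beta=\mu\sigma$. Among these, only
$\beta\sigma$ can lie above $y^*$, and it does so exactly when $t-1$ or $t+1$
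is a height of $y$. For another height $t'$, the ones above $y_{t'}$ are $\mu$
and $\mu\beta$, together with $\beta,\beta\sigma$ if $t'=t-1$ and
$\sigma,\beta\sigma$ if $t'=t+1$.

The filters $\gen{\alpha,\beta}$ and $\gen{\alpha,\sigma}$ are contractible by
\eqref{split} applied in $P_{(s,1,1)}$. The filter $\gen{\alpha,\mu}$ consists
of two cones meeting in a cone. Finally, $\gen{\mu}$ meets
$\gen{\alpha,\beta}$ in $(\mu,\one)\simeq S^{s-2}$, so
$\gen{\alpha,\beta,\mu}\simeq S^{s-1}$.

If $y$ has no consecutive heights, add the cones $\gen{y_t}$ to $\gen{y^*}$ in
any order. The intersections are $\gen\alpha$ or $\gen{\alpha,\mu}$, so $M$ is
contractible and we are done. Otherwise let $t$ be least such that $t$ and
$t+1$ are heights, and put $X=\gen{y^*,y_t}$. Add $\gen{y_{t+1}}$, and then
the cone for the third height if there is one. The intersections are
$\gen{\alpha,\beta,\mu}$ or $\gen{\alpha,\mu}$. Since $d=s$, the pair
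$(F_A(y),X)$ is $(d-1)$-connected. It remains to show that the inclusion of
$X$ in $F_A(y)$ is null-homotopic.

Choose $c\in\{t,t+1\}$ outside $A$. Keep blocks $ba^t$ and $ba^{t+1}$ of $y$
and rename the remaining $b$ as $b'$, obtaining $\tilde y\in P_{(m,2,1)}$.
Define $\tilde y^c$ and $\tilde y_t$ using the heights of the two unrenamed
blocks. Forgetting the prime maps $\tilde X=\gen{\tilde y^*,\tilde y_t}$ to
$X$. This is a homotopy equivalence, since each side consists of two cones
meeting in $\gen{\alpha,\beta\sigma}$. The same map sends
$\tilde Y=\gen{\tilde y^*,\tilde y^c,\tilde y_t}$ into $F_A(y)$. Now
$\gen{\tilde y^*,\tilde y^c}$ is contractible by \eqref{split} with $x=b'$. It
meets $\gen{\tilde y_t}$ in $\gen{\alpha,\beta}$ if $c=t+1$, and in
$\gen{\alpha,\sigma}$ if $c=t$. Thus $\tilde Y$ is contractible. As it
contains $\tilde X$, the proof is complete.
\end{proof}

\section{The classification}

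Let $\mathcal E$ consist of $(2,2,2)$ and of the shapes with no part $1$ that
satisfy
\[
n-\lambda_1\ge4,\qquad 3\le\lambda_1\le13,\qquad \lambda_3\le5,\qquad
\lambda_4\le2
\]
and have fewer than $n-2\ell+2$ parts equal to $2$. For these shapes
$n-2\ell=\sum_{i\le\ell}(\lambda_i-2)\le25$. Hence $n\le31+2\cdot26=83$
throughout $\mathcal E$.

\begin{thm}\label{main}
Let $\lambda\notin\mathcal E$, as holds whenever $n\ge84$. Then $\lambda$ is
spherical if and only if it has a part equal to $1$ or $\lambda_1\ge n-3$.
Every other $\lambda\notin\mathcal E$ has lower homology, over $\mathbb F_2$
if $\lambda_1=2$ and over $\mathbb Q$ if $\lambda_1\ge3$.
\end{thm}

Proposition \ref{pointed} and Theorem \ref{three} give the ``if'' direction.
Now assume that $\lambda\notin\mathcal E$ has no part $1$ and that
$n-\lambda_1\ge4$. At least one of the following cases applies.
\begin{enumerate}
\item $\lambda=(2^k)$ with $k\ge4$. This is Proposition \ref{alltwos}.
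\item $\lambda_4\ge3$ or $\lambda_3\ge6$. We use a {\bf ring} running through
all letters of multiplicity at least three (Section \ref{strip}).
\item $\lambda_1\ge3$ and at least $n-2\ell+2$ parts equal $2$. We use a
{\bf dissected polygon} (Section \ref{polygon}).
\item $\lambda_1\ge14$, $\lambda_3\le5$ and $\lambda_4\le2$. We use one of
three {\bf words} (Section \ref{words}).
\end{enumerate}
In cases (2)--(4) we construct a certificate. By Proposition \ref{twos}, we
may omit parts equal to $2$ provided that the certificate has a mobile letter.

\subsection{Rings}\label{rings}

Take a cyclic sequence of labelled paths $T_1,\dots,T_t$, called {\bf tokens},
with $t\ge3$ and with all edge colors distinct. Form a path $B_i$ by
identifying an end of a copy of $T_i$ with an equally labelled end of a copy
of $T_{i+1}$. Call that vertex the {\bf joint}. We use the same symbol for a
path and for the product of its labels. Consider a labelled tree containing
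the $B_i$ disjointly, and let $E_0$ consist of their edges. Let $H$ consist of
one copy of each token and isolated vertices, and let $e_\pm$ be the edges of
$B_1$ at its joint. Suppose that:
\begin{enumerate}
\item[(R1)] $B_i=\operatorname{lcm}(T_i,T_{i+1})$, and no other token divides
$B_i$;
\item[(R2)] the joint of $B_i$ is the only vertex where a color of $T_i$ meets
a color of $T_{i+1}$, and it lies on only one copy of each of these tokens;
\item[(R3)] when the tree is rooted in $B_1$, each component of $E_0$ has at
most one singleton component as a child.
\end{enumerate}

By (R1), a block has room for only one token. So there are exactly two
groupings, $T_i\mapsto B_i$ and $T_i\mapsto B_{i-1}$, and all hypotheses of
Proposition \ref{two} hold except possibly (ii). In our examples, an edge of
$H$ belongs to a set $Y$ exactly when its color divides a block of $f_H(Y)$,
so $f_H$ is an order embedding. We claim that to obtain a certificate it only
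remains to check (ii), and to check that every edge of $C$ replaces an edge of
$E_0$.

Indeed, (C1)--(C3) then follow from Propositions \ref{two} and \ref{rainbow}.
In an active set $U$, the component with product $B_i$ contains copies of both
$T_i$ and $T_{i+1}$. These must meet, so (R2) gives $U=E_0$. For (C4), grow
one block from $B_1$ by absorbing an adjacent singleton whenever there is one,
and an adjacent $B_i$ otherwise. The growing block is the only block divisible
by $B_1$. By (R3), the component absorbed is its only neighbor with that
product. So this chain has a unique lift starting at $E_0$.

\subsection{Shapes with $\lambda_4\ge3$ or $\lambda_3\ge6$}\label{strip}

Let $a_1,\dots,a_j$ be the letters of multiplicity at least three, with
indices taken modulo $j$. For $i=1,\dots,j$ in turn, list the tokens
\[
\begin{cases}
a_ia_{i+1} & \text{if }\lambda_i=3\text{ or }4,\\
a_ia_ia_{i+1} & \text{if }\lambda_i=5,\\
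a_ia_i,\ \ a_ia_{i+1} & \text{if }\lambda_i\ge6.
\end{cases}
\]
Join the last letter of each token to the first letter of the next. Number the
tokens so that $T_1$ runs from $a_j$ to $a_1$.

If $\lambda$ has parts equal to $2$, keep just one, with letter $x$, and
modify $T_1$ as follows. If $\lambda_j\ne5$, take $T_1=a_jxa_1$. If
$\lambda_j=5$, use the two tokens $T_1=xa_j$ and $T_2=a_ja_1$ in place of
$a_ja_ja_1$. In that case join $T_1$ to both of its neighbors at $a_j$, and
attach a new leaf $a_j$ to the vertex $x$ of $B_1$.

Connect $B_1,\dots,B_t$ end to end in this order, reading each $B_i$ from
$T_i$ towards $T_{i+1}$. If $\lambda_i=4$, attach a new leaf $a_i$ to the
vertex following the joint $a_i$. If $\lambda_i>6$, insert $\lambda_i-6$
vertices $a_i$ between the two copies of $a_ia_i$. Every letter now has the
correct multiplicity.

Condition (R1) holds because $a_{i-1}$ and $a_{i+1}$ share no token when
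$j\ge4$, while for $j=3$ all the tokens $a_ia_i$ are present. Each edge of $C$
avoids the joints, has a color from some token, and meets only colors of that
token. This gives (R2), and (R3) is clear from the construction.

An edge of $C$ having the color of a one-edge token replaces either edge of
$E_0$ with that color. In the segment $a_ia_ia_{i+1}\,a_ia_ia_{i+1}$ the
middle edge replaces the last one. If a new leaf is attached to the middle
vertex of a copy of $a_jxa_1$, its edge replaces the edge $a_jx$ of that copy.

Finally we check (ii). Partial products come only from the two-edge tokens
$T_i=pqu$. They are
\[
qu,\quad T_{i-1}q,\quad T_{i-1}u \qquad\text{and}\qquad
pq,\quad pT_{i+1},\quad qT_{i+1}
\]
for the two groupings respectively. The quadratic ones have the form
$a_ha_{h+1}$ or $xa_1$ in the first list, and $a_h^2$ or $a_jx$ in the second.
None of them is a token. By (R1), each of the others is a proper multiple of
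exactly one token, so it is neither a piece nor a block of $\pi$. A
coincidence between the lists would thus require a token lying between two
two-edge tokens which share a letter away from their joints with it. The list
of tokens contains no such triple.

We have obtained a certificate, and $x$ is mobile when present.

\subsection{Shapes with many parts equal to two}\label{polygon}

Again let $a_1,\dots,a_j$ have multiplicity at least three, now with $j\ge1$.
Dissect a convex polygon by diagonals into faces with
$\lambda_1,\dots,\lambda_j$ sides, and label these faces $a_1,\dots,a_j$. The
polygon has $2+\sum_{i\le j}(\lambda_i-2)=n-2\ell+2$ sides. Keep this many
letters of multiplicity two, and write one outside each side.

At a corner of the polygon, the surrounding letters form a path
$x\,a_i\cdots a_h\,x'$ with distinct labels. These paths make up $E_0$. Each
side or diagonal gives a one-edge token, formed from the two letters it
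separates. Let $H$ consist of these tokens and isolated vertices, and let
$e_\pm$ be two consecutive edges of one corner path.

A token divides only the blocks at the two ends of its side or diagonal. A
block holds at most one token containing a given $a_i$. So a grouping assigns
the sides of each face to its corners either clockwise or counterclockwise,
and adjacent faces make opposite choices. Hence there are exactly two
groupings. They differ on every token, which gives (i).

A partial product is not a token, since no $a_i$ is a singleton of $W$. The
greatest common divisor of two blocks of $\pi$ is $1$, a letter or a token, so
a partial product divides only its own block. Every edge of that corner path
is a piece in one of the two groupings. A product of pieces for both groupings
would therefore be the whole block. This proves (ii).

For every side but one, with letter $x$, join the vertex $x$ in one of the two
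corner paths to the neighbor of $x$ in the other. These edges form $C$. Each
replaces the edge at $x$ in the second path, so Proposition \ref{rainbow}
applies.

In an active set, each component contains an edge of every color of the
corresponding corner path. Each interior vertex of a corner path is the only
vertex of the tree where its two colors meet. For each $x$, the first path
then has only one choice of its end vertex $x$, which leaves one choice for
the second. Thus $E_0$ is the only active set, and (C4) follows by growing a
block as in Section \ref{rings}. Every letter $x$ is mobile.

\subsection{Shapes with a long first row}\label{words}

Suppose that $\lambda_1\ge14$, $\lambda_3\le5$ and $\lambda_4\le2$. We may
assume $\ell\le4$. Call the letters $a,b,c,x$ in order, and put
\[
V=\begin{cases}
a^i\,[aab] & \text{if }\ell=2,\\
a^i\,[aac]\,a(ca)^{\lambda_3-2}\,[cab] & \text{if }\ell=3,\\
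a^i\,[aac]\,a(ca)^{\lambda_3-2}\,[cax]\,a\,[xab] & \text{if }\ell=4.
\end{cases}
\]
Our tree is the path spelled by one of the following words, and $E_0$ consists
of the edges inside brackets.
\[
\begin{array}{lll}
\text{(A)} & [baa]\;V\;(ab)^{\lambda_2-2}
 & \text{if }\lambda_2\le5,\ \ell\ge3,\\[2pt]
\text{(B)} & [bbaa]\;V\;a\,[babb]\,b^{\lambda_2-6}
 & \text{if }\lambda_2\ge6,\\[2pt]
\text{(C)} & [ba^5]\;V\;a(ba)^{\lambda_2-4}\,[ba^4b]
 & \text{if }\lambda_2\in\{4,5\},\ \ell=2.
\end{array}
\]
These cases are exhaustive since $n-\lambda_1\ge4$. Each word uses at most
$14+i$ copies of $a$, so we may choose $i\ge0$ to obtain $\lambda$. Call the
colors of the bracketed edges of $V$ the {\bf pairs}. They are $aa$ and $ab$,
together with $ac$ and $ax$ when those letters are present. In each
certificate below, $x$ is mobile when $\ell=4$.

Word (A) is a ring whose tokens are the pairs, and it satisfies (R1)--(R3).
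There are no partial products. Each edge of $C$ has the color of a pair and
meets no other color, so it replaces an edge of $E_0$. This settles (A).

\medskip\noindent
{\bf Steps common to (B) and (C).}
Put $u=bb$ in (B) and $u=ba^3$ in (C). The first bracket then has product
$u\cdot aa$ and the last has product $u\cdot ab$. Let $W$ consist of $u$,
$ua$, the pairs, and singletons. Let $e_+$ be the last edge of the first
bracket and $e_-$ the first edge of the last bracket.

A grouping $W\to\pi$ sends $u$ and $ua$ to the two end brackets, one to each.
Only the bracket receiving $u$ has room for a pair, and the places of all the
pairs are then forced. Thus there are two groupings. They differ on every pair
and have no partial products, so Proposition \ref{two} gives (C1).

Let $\zeta$ be the image of the fundamental cycle for the forest whose
components spell the pieces of $W$. Consider the chain that builds these
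pieces one at a time, from left to right and in order of decreasing degree. It
has a unique lift, so $\zeta\ne0$. By fixing the part of a chain of $\zeta$
weakly above $y$, we see that $(\zero,y)$ has nonzero top homology for every
$y\in L-\{\zero\}$.

The complexes $N(W,S)$ will have no vertices except $e_\pm$, so an active set
contains $E_0-\{e_+,e_-\}$. Its leftmost component is an initial segment
containing $ua$ and is a block of $\pi$, so it is the first bracket. The chain
merging the components of $E_0$ from left to right then determines the
remaining components one at a time. This gives (C4).

For (C3) we use the following observation.
\begin{enumerate}
\item[$(*)$] If one pair is omitted or is placed on an edge of $C$, then the
other pairs can be placed in the brackets of $V$. The end brackets, with
$e_\pm$ deleted, remain available for $u$ and $ua$.
\end{enumerate}
Every edge of $C$ has the color of a pair, except for the final edges $bb$ in
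(B). In both cases $N(W,\emptyset)$ consists of the two points $e_\pm$.

\medskip\noindent
{\bf Condition (C3) for (B).}
Take every other $N(y,S)$ to be the simplex on $\{e_+,e_-\}$. Splitting the
piece $abb$ of $W$ gives an element whose blocks have degree at most two, with
a repeated quadratic block. The interval below it is a product of chains, one
of length two, so its proper part is contractible and the element is not in
$L$. Hence each $y<W$ in $L$ lies below an element obtained by splitting a
pair or splitting $bb$. In view of $(*)$, we need only consider omitting $bb$
or placing it on a final edge of $C$. In that case put $ua$ in the first
bracket, $ab$ on the middle edge of the last bracket, and the other pairs in
$V$. This avoids $e_+$ and $e_-$, as required.

\medskip\noindent
{\bf Condition (C3) for (C).}
First we restrict $L$. Suppose $z$ has a block $a^h$ with $h\ge3$, or two
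blocks $aa$. We claim that $(y,z)$ is contractible for every $y\le z$ having
no block $a^h$ with $h\ge2$. The element $y^*$ joining two singletons $a$
satisfies $y^*<z$. The elements of $(y,z)$ outside the cone $[y^*,z)$ are of
the same kind as $y$. By downward induction their upper intervals are
contractible, so they may be deleted from the bottom up. This proves the
claim, and taking $y=\zero$ shows that $z\notin L$.

An element $y\in L$ therefore has four blocks containing $b$, with heights
$0\le h_1\le h_2\le h_3$ bounded by $0,1,3,4$ respectively. Its other blocks
are singletons and at most one $aa$. Let $W'$ have heights $0,1,3,3$ and a
block $aa$, and let $e_0$ be the edge preceding $e_+$. For
$(y,S)\ne(W,\emptyset)$ define
\[
N(y,S)=\begin{cases}
\text{the path } e_+,e_0,e_- & \text{if }(y,S)=(W',\emptyset),\\
\text{the simplex on }\{e_+,e_0,e_-\} & \text{in all other cases with }y\le W',\\
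\text{the simplex on }\{e_+,e_-\} & \text{if }y\not\le W'.
\end{cases}
\]
These complexes are contractible and nested as required. We check the
condition on their faces. For $S\ne\emptyset$, apply $(*)$ with $u$ in the
first bracket, which avoids $e_0$ as well. For $(W',\emptyset)$, put a copy of
$u$ at each end of the word. The pairs can then go in the last two brackets,
avoiding $e_0$ and $e_+$, or in the first two, avoiding $e_0$ and $e_-$.

Finally let $S=\emptyset$ and $y\ne W,W'$. Then $y$ has no block $aa$, or
$h_1=0$, or $h_2\le2$. Deleting $e_\pm$ from $E_0$ leaves heights $0,2,4,4$,
and in each of the three cases $y$ lies below this element. Deleting $e_0$ as
well leaves heights $0,2,3,4$. If $y\le W'$ then $h_3\le3$, and $y$ lies below
this element too. This completes the proof of Theorem \ref{main}. \qed

\subsection{M\"obius functions}

When $\lambda$ has a part $1$, Proposition \ref{pointed} recovers the formula
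$\mu(\zero,\one)=(-1)^{n-1}(n-1)!/\prod\lambda_i!$ of [MY]. In particular, the
assertion in Section 5.7 of the arXiv version of [BH] that this number
vanishes for hooks with $\lambda_1>3(\ell-1)$ needs correction. For instance,
$\Delta(P_{(4,1)})\simeq S^2$.

It is conjectured in [MY] that $(-1)^{n-1}\mu(\zero,\one)\ge0$ for every
$\lambda$. Since this inequality holds for spherical shapes, we obtain the
following.

\begin{cor}
The sign conjecture of {\rm[MY]} holds whenever $\lambda_1\ge n-3$.
\end{cor}

By Theorem \ref{main}, concentration of homology in top dimension can account
for only finitely many further shapes without a part $1$. Homology may in fact
occur far from the top. The ring for $(3^j)$, $j\ge4$, has $r=j$, so it gives
a class of dimension $2j-1$ in a complex of dimension $3j-3$.

\subsection{The remaining shapes}

We have not classified the shapes in the finite set $\mathcal E$, and we do
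not claim that the criterion of Theorem \ref{main} holds for all of them. Some
are covered by the same constructions, since the words of Section \ref{words}
often need fewer than $14$ copies of $a$. For example, $(m,2,2)$ has lower
homology for $m\ge5$, as does $(m,m')$ for $m\ge m'\ge6$ and $(m,4)$ for
$m\ge12$.

\begin{qn}
Which shapes in $\mathcal E$ are spherical?
\end{qn}

\begin{thebibliography}{BWk}

\bibitem[AB]{AB} G. Arone and L. Brantner, The action of Young subgroups on
the partition complex, Publ. Math. IH\'ES 133 (2021), 47--156.

\bibitem[BH]{BH} E. Babson and P. Hersh, Discrete Morse functions from
lexicographic orders, Trans. Amer. Math. Soc. 357 (2005), 509--534;
arXiv:math/0311265.

\bibitem[Bj1]{Bj1} A. Bj\"orner, Shellable and Cohen-Macaulay partially
ordered sets, Trans. Amer. Math. Soc. 260 (1980), 159--183.

\bibitem[Bj2]{Bj2} A. Bj\"orner, Topological methods, in Handbook of
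Combinatorics, Elsevier, 1995, 1819--1872.

\bibitem[BWc]{BWc} A. Bj\"orner and M. Wachs, On lexicographically shellable
posets, Trans. Amer. Math. Soc. 277 (1983), 323--341.

\bibitem[BWk]{BWk} A. Bj\"orner and J. Walker, A homotopy complementation
formula for partially ordered sets, European J. Combin. 4 (1983), 11--19.

\bibitem[HK]{HK} P. Hersh and R. Kleinberg, A multiplicative deformation of
the M\"obius function for the poset of partitions of a multiset, Contemp.
Math. 479 (2009), 113--118.

\bibitem[MY]{MY} M. Mirzavaziri and D. Yaqubi, The M\"obius function of
factorizations with a simple prime factor, arXiv:2611.18194.

\bibitem[Wa]{Wa} M. Wachs, On the (co)homology of the partition lattice and
the free Lie algebra, Discrete Math. 193 (1998), 287--319.

\bibitem[Zi]{Zi} G. Ziegler, On the poset of partitions of an integer,
J. Combin. Theory Ser. A 42 (1986), 215--222.

\end{thebibliography}
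\end{document}
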